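# Small oscillations and zigzag motion of multiple spikes in a three-component Schnakenberg system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the motion of $N$ spikes of width $\varepsilon$ in the three-component Schnakenberg model of Xie, Kolokolnikov and Nishiura. Earlier descriptions of this motion are formal, and are confined to parameters within $O(\varepsilon^2)$ of the drift threshold and to displacements of size $O(\varepsilon)$. We prove that the PDE has an attracting invariant manifold of dimension $2N$ that covers displacements of order one. On it the spikes move as coupled Rayleigh oscillators. At distances $o(\varepsilon)$ from the threshold, we justify the amplitude equations and show that they determine the stable oscillations of the PDE. Further away, the motion becomes a zigzag whose amplitude reaches order one at distance $\varepsilon^{2/3}$. We compute its amplitude, period and Floquet multipliers. It is stable for every $N$ up to an amplitude independent of $\varepsilon$.

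## 1 Introduction

Spikes are among the basic localized patterns of reaction-diffusion (RD) systems, and the Schnakenberg model [1] is a standard setting for their study. Xie, Kolokolnikov and Nishiura [2] added a delayed inhibitor to this model and arrived at

$$
\begin{aligned}
u_t&=\varepsilon^2u_{xx}-(1-\kappa)u-\kappa w+u^2v,\\
0&=Dv_{xx}+\tfrac12-u^2v/\varepsilon,\\
\tau w_t&=u-w,
\end{aligned}\tag{1.1}
$$

on $(-1,1)$, with Neumann conditions for $u$ and $v$. Near $\tau=1/\kappa$, all $N$ translational modes of the symmetric $N$-spike state lose stability. For $\tau-1/\kappa=O(\varepsilon^2)$, matched asymptotics and multiple scales were used in [2] to derive amplitude equations for the resulting oscillations. Zigzag motion was seen numerically at larger $\tau$, and its description was left open.

Xie, Yang and Zhang [3] extended the formal reduction to two other models. They also proved that the amplitude equations have at most $\lfloor N/2\rfloor+1$ stable equilibria. Gai and Al Saadi [4] studied a related Gierer–Meinhardt system by asymptotics and numerics. Rigorous reductions near a drift bifurcation are known for weakly interacting pulses [5] and for a single front [6]. For semi-strong interaction, which is the case here, they are known away from the drift bifurcation [7, 8]. To our knowledge, none of the oscillations in [2, 3] has been constructed as a solution of (1.1).

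Our aim is to construct them, and to follow the motion until its amplitude is comparable with the spike spacing. Set

$$
\mu=\kappa-\frac1\tau,\qquad \beta=\frac5{7\kappa},\qquad d=12N^3D,\qquad x_k^0=-1+\frac{2k-1}N .
$$

The translational modes are described by

$$
\gamma_N=\frac1{6ND},\qquad \gamma_j=\frac{(1-d)\gamma_N}{\csc^2\frac{\pi j}{2N}-d}\quad(j<N),\qquad \omega_j=\sqrt{\kappa\gamma_j},
$$

and by the orthogonal matrix $Q$ with $Q_{kj}=\sqrt{2/N}\sin\frac{\pi j(k-1/2)}N$ for $j<N$ and $Q_{kN}=(-1)^{k+1}/\sqrt N$. Throughout, *stable* means orbitally asymptotically stable for (1.1), with $(u,w)\in H^1\times H^1$. The force $F$ and the admissible sets of positions are defined in §2.

**Principal Result.** *Fix $N\ge1$, $0<\kappa\le1$ and $D>0$, with $d<1$ if $N\ge2$. Let $\mu=\mu(\varepsilon)$. The following hold for small $\varepsilon$.*

**(A) Reduction.** *If $|\mu|\le\varepsilon^{1/2}$, then (1.1) has an exponentially attracting, locally invariant manifold of dimension $2N$. It consists of $N$-spike states whose positions $\mathbf x$ range over any given admissible set, with $|\mathbf c|\le\varepsilon^{1/4}$ and*

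$$
\dot x_k=\varepsilon c_k,\qquad \dot c_k=\mu c_k-\beta c_k^3+\kappa\varepsilon F_k(\mathbf x)+O\big((|\mathbf c|+|\mu|^{1/2}+\varepsilon^{1/3})^5\big).\tag{1.2}
$$

**(B) Small oscillations.** *Let $\mu>0$, $\mu/\varepsilon\to0$ and $\varepsilon^2/\mu\to\hat\varepsilon\in[0,\infty)$, and let $d$ avoid a finite set of resonant values. Fix $R>0$. An orbit on the manifold that starts in $|\mathbf x-\mathbf x^0|+|\mathbf c|\le R\sqrt\mu$ satisfies, for $0\le\mu t\le R$,*

$$
x_k(t)=x_k^0+\sqrt\mu\Big[\sum_jQ_{kj}\frac{\sqrt{z_j(\mu t)}}{\omega_j}\cos(t\operatorname{Im}\lambda_j+\theta_j)+o(1)\Big].\tag{1.3}
$$

*Here $\lambda_j\sim i\varepsilon\omega_j$ are eigenvalues of the steady state, the $\theta_j$ are constants, and*

$$
\frac{dz_j}{dT}=z_j\Big(1-\hat\varepsilon\gamma_j-\frac{3\beta}4\sum_lM_{jl}z_l\Big),\qquad M_{jl}=(2-\delta_{jl})\sum_kQ_{kj}^2Q_{kl}^2.\tag{1.4}
$$

*For all but finitely many $\hat\varepsilon$, each nonnegative equilibrium of (1.4) gives an invariant torus of (1.1), which is stable exactly when the equilibrium is. Every orbit as above converges to one of these tori. For $\hat\varepsilon=0$, and for all small $\hat\varepsilon$, exactly $\lfloor N/2\rfloor+1$ of them are stable.*

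**(C) Large oscillations.** *Fix $h>0$ and put*

$$
a=4ND\sqrt{\frac7{15\kappa}}\;\frac{\mu^{3/2}}\varepsilon .\tag{1.5}
$$

*Whenever $\mu\ge(\gamma_N+h)\varepsilon^2$ and $a\le1/N-h$, (1.1) has a periodic solution in which neighbouring spikes move in opposite directions. For $N=1$ it is stable.*

*If also $\mu/\varepsilon\to\infty$, this solution is a zigzag (relaxation) oscillation with amplitude $a(1+o(1))$ and period*

$$
(3-2\ln2)\,\frac{6ND\,\mu}{\kappa\varepsilon^2}\,(1+o(1)).\tag{1.6}
$$

*The zigzag is stable for every $N$ if $a\le a_0$, where $a_0>0$ depends only on $N$ and $d$. For $N=2$ it is stable if $a\le\frac12\sqrt{1-d}-h$.*

The formal result of [2] is (1.3)–(1.4) with $\hat\varepsilon>0$, since $\mu\sim\kappa^2\varepsilon^2\hat\tau$ when $\tau=1/\kappa+\varepsilon^2\hat\tau$. Part (C) reaches $\hat\tau$ of order $\varepsilon^{-4/3}$ and displacements of order one.

The paper is organized as follows. In §2 we prove linear stability of the spike profiles. In §3 we construct the invariant manifold, which proves (A). In §4 we analyze the reduced system and prove (B) and (C). Open questions are collected in §5, and some integrals and sums are evaluated in the Appendix.

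## 2 Stability analysis for N-spike quasi-equilibria

Let $\rho(y)=\frac32\operatorname{sech}^2(y/2)$, so that $\rho''-\rho+\rho^2=0$. Given $-1<x_1<\dots<x_N<1$, put $x_0=-2-x_1$, $x_{N+1}=2-x_N$ and $\ell_k=x_{k+1}-x_k$.

To leading order, $u$ and $w$ equal $\rho((x-x_k)/\varepsilon)/V_k$ near $x_k$, and $v=v_0$, where

$$
Dv_0''+\tfrac12=\sum_k\frac6{V_k}\delta(x-x_k),\qquad v_0(x_k)=V_k .
$$

With $V_0=V_1$ and $V_{N+1}=V_N$, this is equivalent to

$$
\frac6{V_k}+(\Lambda V)_k=\frac{\ell_{k-1}+\ell_k}4,\qquad (\Lambda V)_k:=D\Big(\frac{V_k-V_{k+1}}{\ell_k}+\frac{V_k-V_{k-1}}{\ell_{k-1}}\Big).\tag{2.1}
$$

The matrix $\Lambda$ is symmetric and nonnegative. Let $S=\operatorname{diag}(6/V_k^2)$. A compact convex set $\Omega$ of positions is *admissible* if, near $\Omega$, (2.1) has a smooth positive solution with $\Lambda<S$. The force is

$$
F_k=\frac{v_0'(x_k^+)+v_0'(x_k^-)}{V_k}=\frac1{V_k}\Big(\frac{V_{k+1}-V_k}{\ell_k}+\frac{V_k-V_{k-1}}{\ell_{k-1}}+\frac{\ell_k-\ell_{k-1}}{4D}\Big).\tag{2.2}
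$$

For $N=1$ every compact interval is admissible, and $F=-x/(6D)$.

Let $\mathbf q=(1,-1,1,\dots)^T$ and $K(b)=-\gamma_N^{-1}\nabla F(\mathbf x^0+b\mathbf q)$. The formula for $K(0)$ below is known from [2, 9].

**Lemma 1.** *If $N^2b_0^2<1-d$, the segment $\{\mathbf x^0+b\mathbf q:|b|\le b_0\}$ has an admissible neighbourhood. On the segment, $V_k=6N$, $F=-\gamma_Nb\,\mathbf q$ and $K(b)\mathbf q=\mathbf q$. Moreover $Q^TK(0)Q=\operatorname{diag}(\gamma_j/\gamma_N)$.*

*Proof.* The gaps are alternately $2/N\pm2b$, so $V_k=6N$ solves (2.1), and (2.2) gives $F$. Splitting $\Lambda$ according to even and odd gaps gives

$$
\|\Lambda\|\le\frac{2D}{2/N+2b}+\frac{2D}{2/N-2b}=\frac{2DN}{1-N^2b^2}<\frac1{6N^2}.
$$

Thus $\Lambda<S$. The Jacobian of (2.1) is $\Lambda-S$, so the implicit function theorem gives the neighbourhood.

At $\mathbf x^0$, take $\delta x_k=\sin\theta(k-\frac12)$ with $\theta=\pi j/N$. Then (2.1) gives

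$$
\delta V_k=-\frac{3N^2\sin\theta}{1-d\sin^2(\theta/2)}\cos\theta(k-\tfrac12),
$$

and (2.2) gives $\delta F_k=-\gamma_j\,\delta x_k$. ∎

We now linearize about the $N$ cores at $\varepsilon=0$. The perturbation $\eta$ of $v$ is piecewise linear, and its nodal values solve $(\Lambda+S)\eta=-2\langle\rho,\phi\rangle$. The linearization of $u_{yy}-u+u^2v$ therefore acts on $H^1(\mathbb R)^N$ by

$$
\mathcal A_0\phi=L_0\phi-\tfrac16\rho^2\,2S(\Lambda+S)^{-1}\langle\rho,\phi\rangle,\qquad L_0=\partial_y^2-1+2\rho .
$$

Since $0\le\Lambda<S$, the matrix $2S(\Lambda+S)^{-1}$ is diagonalizable with eigenvalues $\alpha\in(1,2]$. Hence $\mathcal A_0$ is similar to a direct sum of operators $L_\alpha=L_0-\frac\alpha6\rho^2\langle\rho,\cdot\rangle$.

At $\mu=0$ the full linearization is

$$
\mathcal L(\phi,\psi)=\big(\mathcal A_0\phi+\kappa(\phi-\psi),\ \kappa(\phi-\psi)\big).
$$

As in [2], eliminating $\psi$ relates the spectral parameters $\lambda$ of $\mathcal L$ and $\gamma$ of $\mathcal A_0$ by

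$$
\lambda^2=\gamma(\lambda+\kappa).\tag{2.3}
$$

Wei [10] proved that the nonzero eigenvalues of $L_\alpha$ have negative real part. This is not sufficient here, because a nonreal $\gamma$ in the left half-plane can give an unstable root of (2.3). We need to locate these eigenvalues more precisely.

**Lemma 2.** *The generalized kernel of $\mathcal L$ is spanned by the $2N$ vectors $(\rho'e_k,0)$ and $(0,\rho'e_k)$. On its spectral complement, $\|e^{t\mathcal L}\|\le Ce^{-b_1t}$ with $b_1>0$, uniformly on an admissible set.*

*Proof.* The spectrum of $L_0$ is $\{\frac54,0,-\frac34\}\cup(-\infty,-1]$, with kernel spanned by $\rho'$. On odd functions $L_\alpha=L_0$, so consider even functions.

Let $\mathfrak m$ be the spectral measure of $\rho/\sqrt6$ for $L_0$. It has an atom $m_0=405\pi^2/4096$ at $\frac54$ (see the Appendix). The rest of it, $\mathfrak m_-$, is supported in $(-\infty,-\frac34]$. Since $L_0\rho=\rho^2$, we have $\int t\,d\mathfrak m=\frac65$. Also, a point $\gamma\notin\{\frac54\}\cup(-\infty,-\frac34]$ is in the spectrum of $L_\alpha$ exactly when

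$$
f(\gamma):=\int\frac{t}{t-\gamma}\,d\mathfrak m(t)=\frac1\alpha .
$$

For $0\le\gamma<\frac54$ we have $f\ge1+\gamma\big(\frac45m_0-\frac43(1-m_0)\big)\ge1$. For $\gamma>\frac54$ we have $f<1-m_0<\frac12$. If $\gamma=\frac54$ had an eigenfunction $\phi$, pairing with the positive ground state of $L_0$ would give $\langle\rho,\phi\rangle=0$. Then $\phi$ would be that ground state, which is impossible. So the real spectrum on even functions is negative.

For nonreal $\gamma$, put $P=\frac54m_0<1.22$. The equation $\operatorname{Im}f=0$ gives

$$
\frac P{|\frac54-\gamma|^2}=\int\frac{|t|\,d\mathfrak m_-}{|t-\gamma|^2}\le\frac{P-\frac65}{\operatorname{dist}(\gamma,(-\infty,-\frac34])^2}.
$$

Hence this distance is at most $|\frac54-\gamma|/\sqrt{61}$. If $\operatorname{Re}\gamma\ge-\frac34$, then $|\gamma+\frac34|\le2/(\sqrt{61}-1)<0.3$. If $-1\le\operatorname{Re}\gamma\le-\frac34$, then $|\operatorname{Im}\gamma|\le9/(4\sqrt{60})<0.3$. Writing $\gamma=-p+ir$, we conclude that $p>0.45$, and that $|r|<0.3$ if $p\le1$.

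For $r=0$ both roots of (2.3) are stable. With $p$ fixed, a root can reach the imaginary axis only if $p<\kappa$ and $r^2=p^3/(\kappa-p)$. In that case $r^2\ge0.45^3/0.55>0.09$. So both roots are stable for every nonzero $\gamma$ in the spectrum.

The eigenvalue $0$ of $\mathcal A_0$ is isolated and semisimple, and gives the stated generalized kernel. Finally, $\mathcal L$ is a bounded perturbation of $\operatorname{diag}(\partial_y^2,0)$ that depends continuously on $\mathbf x$. It is thus sectorial, and the uniform bound follows by compactness. ∎

To return to the finite interval, let $y=x/\varepsilon$, $\mathbf u=(u,w)$ and $\mathcal X=H^1(-1/\varepsilon,1/\varepsilon)^2$. The substrate is $v=\mathcal T_u^{-1}\frac12$, where $\mathcal T_u=-D\partial_x^2+u^2/\varepsilon$ maps $H^1(-1,1)$ to its dual. Near a spike profile, $\int u^2dy$ is bounded above and below, so $\mathcal T_u$ is uniformly bounded and coercive.

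Thus (1.1) is a semilinear equation $\mathbf u_t=\mathcal F(\mathbf u)$ on $\mathcal X$. Here $\mathcal F$ is $\operatorname{diag}(\partial_y^2,0)$ plus a smooth map whose derivatives are bounded independently of $\varepsilon$.

Write $\rho_k=\rho(y-x_k/\varepsilon)$, cut off outside a small fixed $x$-neighbourhood of $x_k$. Let $\mathcal N$ be the span of the vectors $(\rho_k',0)$ and $(0,\rho_k')$.

**Lemma 3.** *Let $L=\mathcal F'(\mathbf u)$, where $u=\sum_k\rho_k/V_k+o(1)$ in $H^1$, $\mathbf x\in\Omega$ and $\mu=o(1)$. There are $C,b_1>0$ such that, uniformly for $t$ in bounded intervals,*

$$
\operatorname{dist}(e^{tL}Z,\mathcal N)\le(Ce^{-b_1t}+o(1))\|Z\|.
$$

*For $Z\in\mathcal N$ the distance is $o(1)\|Z\|$.*

*Proof.* Take a partition of unity $\chi_0(x),\dots,\chi_N(x)$ with $\chi_k=1$ near $x_k$ for $k\ge1$, and $\chi_0=1$ near $\pm1$. Let $JZ=(\chi_kZ)_{k=0}^N$, where for $k\ge1$ the $k$-th piece is centred and extended by zero to $\mathbb R$. Then $\|JZ\|$ is uniformly equivalent to $\|Z\|$.

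Let $\hat{\mathcal L}=L_\infty\oplus\mathcal L$, where $L_\infty$ is $\mathcal L$ with $\mathcal A_0$ replaced by the Neumann operator $\partial_y^2-1$. By (2.3) with real $\gamma\le-1$, the semigroup $e^{tL_\infty}$ decays exponentially, uniformly in $\varepsilon$.

In the dual of $H^1(-1,1)$, the measure $u^2dy$ tends to $\sum_k6V_k^{-2}\delta_{x_k}$. Likewise $2uv\phi\,dy$ differs from $\sum_k2\langle\rho_k,\phi\rangle\delta_{x_k}$ by $o(1)\|\phi\|$. Hence $v\to v_0$, and the nonlocal term of $L$ tends to that of $\mathcal A_0$. The commutators $[\partial_y^2,\chi_k]$ are $O(\varepsilon)$ from $H^1$ to $L^2$.

So $JL-\hat{\mathcal L}J=o(1)$ from $H^1\times H^1$ to $L^2\times H^1$. In the reverse direction $e^{t\hat{\mathcal L}}$ has norm $O(t^{-1/2})$ on bounded time intervals. Duhamel's formula gives $Je^{tL}-e^{t\hat{\mathcal L}}J=o(1)$, and Lemma 2 completes the proof. ∎

## 3 Dynamics of multiple spikes beyond the threshold

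We first construct a formal manifold to all orders, keeping the positions arbitrary. We then show that a true invariant manifold lies nearby. This strategy is in the spirit of Bates, Lu and Zeng [11].

Give $\mathbf c$, $\mu$ and $\varepsilon$ the *weights* $1$, $2$ and $3$. Our formal series are series in these variables, with coefficients smooth in $\mathbf x$. A superscript $(n)$ denotes the part of weight $n$. The profile coefficients lie in the space $\mathcal E$ of smooth functions all of whose derivatives are $O(e^{-|y|/2})$.

**Inner region.** Near $x_k$, write $u=U_k(y;\mathbf x,\mathbf c)$, now with $y=(x-x_k)/\varepsilon$. If $\dot{\mathbf x}=\varepsilon\mathbf c$ and $\dot{\mathbf c}=g$, the time derivative acts on the $k$-th profile as

$$
\mathcal D=-c_k\partial_y+\varepsilon\mathbf c\cdot\nabla_{\mathbf x}+g\cdot\nabla_{\mathbf c}.
$$

The third equation of (1.1) gives $W=(1+\tau\mathcal D)^{-1}U$. The first then becomes

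$$
\mathcal D^2U-\mu\mathcal DU=(\kappa-\mu+\mathcal D)\mathcal A,\qquad \mathcal A_k:=U_k''-U_k+U_k^2\tilde V_k,\tag{3.1}
$$

where $\tilde V_k(y)=v(x_k+\varepsilon y)$. Fix an odd function $\zeta\in C_c^\infty(\mathbb R)$ with $\langle\rho',\zeta\rangle\ne0$, and impose $\langle U_k,\zeta\rangle=0$.

**Outer region.** With $G(x,x')=\frac{|x-x'|}{2D}-\frac{x^2+x'^2}{4D}$, the equation for $v$ is equivalent to an integral equation. At the cores it reads

$$
\tilde V_k(y)=\bar v+\sum_j\int G(x_k+\varepsilon y,x_j+\varepsilon y')\,U_j^2\tilde V_j\,dy',\qquad \sum_j\int U_j^2\tilde V_j\,dy'=1.\tag{3.2}
$$

For $j\ne k$ we resolve the absolute value in $G$ by the sign of $k-j$. The kernel is then a polynomial in $\varepsilon$.

At $\varepsilon=0$ and $U_k=U_k^0:=\rho/V_k$, the linear system (3.2) is a finite-rank perturbation of the identity. Its kernel is trivial because $\Lambda+S>0$. So $\tilde V_k$ is a well-defined formal series, with coefficients of polynomial growth in $y$. It follows that $\mathcal A$ vanishes at this point and has linearization $\mathcal A_0$. The $\varepsilon$-derivative of $\tilde V_k$ there is an even function plus $\frac12V_kF_ky$.

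**Matching.** Take $U^{(0)}=U^0$, $U^{(1)}=0$, and let $g$ start at weight $3$. The part of (3.1) of weight $n\ge2$ has the form

$$
\kappa(\mathcal A_0U^{(n)})_k+g_k^{(n)}(U_k^0)'=\text{terms determined at lower weights}.
$$

Since $L_\alpha=L_0(I-\frac\alpha6\rho\langle\rho,\cdot\rangle)$ with $\alpha\ne1$, the range of $\mathcal A_0$ on $\mathcal E^N$ consists of the vectors whose components are orthogonal to $\rho'$. Thus $g^{(n)}$ and $U^{(n)}$ are uniquely determined.

- At weight $2$, $\kappa\mathcal A_k^{(2)}=c_k^2(U_k^0)''$. This is even, so it is solvable with $g^{(2)}=0$, and $U^{(2)}$ is even.

- At weight $3$,
$$
\kappa\mathcal A_k^{(3)}=(\mu c_k-g_k^{(3)})(U_k^0)'+\kappa^{-1}c_k^3(U_k^0)'''.\tag{3.3}
$$
Pair this with $(U_k^0)'$. The left side gives $-\frac16\kappa\varepsilon V_kF_k\int(U_k^0)^3=-\kappa\varepsilon F_k\|(U_k^0)'\|_2^2$. Since $\|\rho''\|_2^2/\|\rho'\|_2^2=5/7$, we obtain
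$$
g_k^{(3)}=\mu c_k-\beta c_k^3+\kappa\varepsilon F_k.
$$

- At weight $4$,
$$
c_k^2(U_k^{(2)})''-g_k^{(4)}(U_k^0)'=\kappa\mathcal A_k^{(4)}-\mu\mathcal A_k^{(2)}-c_k\partial_y\mathcal A_k^{(3)}+g^{(3)}\cdot\nabla_{\mathbf c}\mathcal A_k^{(2)}.
$$
Here $\mathcal A^{(3)}$ is odd by (3.3), and $\mathcal A^{(4)}$ is $\mathcal A_0U^{(4)}$ plus an even function. Pairing with $\rho'$ gives $g^{(4)}=0$.

We next define positions and velocities for every state near the formal manifold. Let $\xi_k=x_k/\varepsilon$ be the zero of $\xi\mapsto\langle u,\zeta(\cdot-\xi)\rangle$ near the $k$-th peak. With $\zeta_k=\zeta(\cdot-\xi_k)$, put

$$
c_k=\frac{\langle u,\zeta_k''\rangle+\langle u^2v-(1-\kappa)u-\kappa w,\zeta_k\rangle}{\langle u,\zeta_k'\rangle},\qquad \Pi(\mathbf u)=(\boldsymbol\xi,\mathbf c).
$$

Then $\dot\xi_k=c_k$ holds exactly along solutions. We identify $m=(\boldsymbol\xi,\mathbf c)$ with $(\mathbf x,\mathbf c)$.

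**Proposition 1.** *Let $\Omega$ be admissible, $\delta=\varepsilon^{1/4}$, $|\mu|\le\delta^2$, $\mathcal O=\Omega\times\{|\mathbf c|\le\delta\}$ and $n\ge2$. For small $\varepsilon$ there is a $C^1$ map $\mathcal H$ from a neighbourhood of $\mathcal O$ to $\mathcal X$, with $\Pi\circ\mathcal H=\mathrm{id}$ and the following properties.*

*(i) $\mathcal H=\sum_kV_k^{-1}(\rho_k,\ \rho_k+c_k\rho_k'/\kappa)+O(|\mathbf c|^2+|\mu|+\varepsilon)$.*

*(ii) $\mathcal H$ maps solutions of $\dot{\mathbf x}=\varepsilon\mathbf c$, $\dot{\mathbf c}=\tilde g(\mathbf x,\mathbf c)$ to solutions of (1.1), where*

$$
\tilde g=g^{(3)}+\mathcal R+O(\varepsilon^n)\quad\text{in }C^1.\tag{3.4}
$$

*Here $\mathcal R$ is a polynomial in $(\mathbf c,\mu,\varepsilon)$ with coefficients smooth in $\mathbf x$, and each of its monomials has weight at least $5$.*

*(iii) Consider the tube of states with $\Pi(\mathbf u)\in\mathcal O$ and $\|\mathbf u-\mathcal H(\Pi(\mathbf u))\|\le\frac12\delta^2$. A solution that is in the tube for all $t\le0$ lies on the manifold. For a solution that starts in the tube, there is a reduced solution $m(t)$ such that, while $m(t)\in\mathcal O$,*

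$$
\|\mathbf u(t)-\mathcal H(m(t))\|\le C\delta^{-1}e^{-b_2t}\|\mathbf u(0)-\mathcal H(\Pi(\mathbf u(0)))\| .
$$

*The constants $C,b_2>0$ are independent of $\varepsilon$.*

*(iv) At a steady state on the manifold, the eigenvalues of (1.1) with $\operatorname{Re}\lambda>-b_2$ are those of the reduced system.*

*Proof. Step 1: the approximate manifold.* Truncate $U$, $W$ and $g$ at a high weight. Cut the profiles off at a fixed $x$-distance from the cores, and call their sum $\Psi(m)$. Let $f=(\mathbf c,g)$, with $g$ truncated.

Insert the truncated densities $U_j^2\tilde V_j$ into the Green's formula. This gives an approximate solution of $\mathcal T_uv=\frac12$, and coercivity shows that it is as close to the true $v$ as its residual. A term of weight $j$ is $O(\delta^j)$, and the errors due to the cutoff are exponentially small. Hence, with $n'$ as large as we please,

$$
\mathcal F(\Psi)-\Psi'f=O(\delta^{n'}),\qquad \Pi\circ\Psi-\mathrm{id}=O(\delta^{n'}).\tag{3.5}
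$$

These bounds hold with any fixed number of derivatives. The derivatives of $\Psi$ and $\Pi$ are bounded, and the range of $\Psi'$ is $O(\delta)$-close to $\mathcal N$.

The functional $\Pi'(\mathbf u)$ is a pairing with $H^1$ functions that depend smoothly on $\mathbf u$. For the nonlocal term, the variation of $v$ contributes to $\langle u^2v,\zeta_k\rangle$ the pairing with $-2uv\,\mathcal T_u^{-1}(u^2\zeta_k/\varepsilon)$. After one integration by parts, $\mathcal G(\mathbf u):=\Pi'(\mathbf u)\mathcal F(\mathbf u)$ is therefore smooth in the norm of $\mathcal X$. By (3.5), $\mathcal G(\Psi)=f+O(\delta^{n'})$.

*Step 2: an extended system.* Let $\chi(m)=\chi_1(\mathbf x)\chi_2(\mathbf c/\delta)$ equal $1$ near $\mathcal O$ and vanish near the boundary of a larger convex set $B$ of the same form. Put $E=\Psi'(m)\big(\Pi'(\mathbf u)\Psi'(m)\big)^{-1}$, and consider

$$
\dot m=\chi\,\mathcal G(\mathbf u),\qquad \dot{\mathbf u}=\mathcal F(\mathbf u)-E\big[(1-\chi)\mathcal G(\mathbf u)+\Pi(\mathbf u)-m\big].\tag{3.6}
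$$

The difference $e=\Pi(\mathbf u)-m$ satisfies $\dot e=-e$. Where $e=0$ and $\chi=1$, (3.6) is the original PDE. For $Z=\mathbf u-\Psi(m)$, (3.5) gives

$$
\dot Z=\tilde L(m)Z+O(\delta\|Z\|+\|Z\|^2+\delta^{n'}),\qquad \tilde L=\mathcal F'-\Psi'(\mathcal G'+\Pi'),
$$

with $\mathcal F'$, $\mathcal G'$ and $\Pi'$ evaluated at $\Psi(m)$.

The operator $\tilde L-\mathcal F'$ is bounded, and its range lies in that of $\Psi'$. By Duhamel's formula and both parts of Lemma 3,

$$
\operatorname{dist}(e^{T\tilde L}Z,\mathcal N)\le(Ce^{-b_1T}+o(1))\|Z\|.
$$

Since $\mathcal F(\Psi)=O(\delta)$, we also have $\Pi'\tilde L=-\Pi'+O(\delta)$. Hence $\Pi'e^{T\tilde L}Z=e^{-T}\Pi'Z+o(1)\|Z\|$. Finally $\|Z\|\le C(\operatorname{dist}(Z,\mathcal N)+|\Pi'Z|)$ for every $Z$, because $\Pi'\Psi'=I+o(1)$. We can thus fix $T$ so that $\|e^{T\tilde L}\|\le\frac14$ for all small $\varepsilon$.

*Step 3: the invariant graph.* Let $\delta^{n'-1}\le\varrho\le\delta^2$, and rescale by $\hat m=(\boldsymbol\xi,\mathbf c/\delta)$ and $\hat Z=Z/\varrho$. On $B\times\{\|\hat Z\|\le1\}$, the time-$T$ map of (3.6) is

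$$
(\hat m,\hat Z)\mapsto\big(\hat m+O(\delta),\ e^{T\tilde L(m)}\hat Z+O(\delta)\big).
$$

The error terms are $O(\delta)$ in $C^2$, and $e^{T\tilde L(m)}$ is bounded in $C^2$. The base point does not move near $\partial B$.

The graph transform theorem [12, 13] states that such a map has, for small $\delta$, an invariant graph $\hat Z=\hat h(\hat m)$ with $\|\hat h\|_{C^1}=O(\delta)$. This graph is the set of points that have a backward orbit. Every orbit approaches an orbit on the graph at the rate $2^{-j}$, and their base points differ by $O(\delta)\|\hat Z-\hat h(\hat m)\|$. The normal part of the linearized map contracts by a factor of at most $\frac12$. All constants depend only on the bounds just listed.

The description by backward orbits has three consequences. The graph is invariant under the flow of (3.6). It satisfies $e=0$, since $e$ is bounded backward in time. It is also the same for all $\varrho$.

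Put $\mathcal H=\Psi+\varrho\hat h$. The choice $\varrho=\delta^{n'-1}$ gives $\mathcal H-\Psi=O(\varepsilon^n)$ in $C^1$, and hence (i) and (ii), with $(\mathbf c,\tilde g)=\mathcal G(\mathcal H)$. The choice $\varrho=\delta^2$ gives (iii), and the normal contraction gives (iv). ∎

This proves (A). By (iii), a compact invariant set of the reduced system in the interior of $\mathcal O$ is asymptotically stable for the PDE exactly when it is so for the reduced system.

## 4 Analysis of the reduced ODE system

From now on $0<\mu=O(\varepsilon^{2/3})$ and $|\mathbf c|=O(\varepsilon^{1/3})$. We argue along sequences $\varepsilon\to0$ and pass to subsequences freely.

We use the following *reflection principle*. After scaling $u,w$ by $N$ and $v$ by $1/N$, the problem on a cell of length $2/N$ becomes (1.1) with $(\varepsilon,D)$ replaced by $(N\varepsilon,N^3D)$. Repeated even reflection of a one-spike solution on the cell gives an $N$-spike solution with positions $\mathbf x^0+b(t)\mathbf q$.

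Suppose the cell solution lies on its manifold for all time, and these positions are admissible. By Proposition 1(i), the reflected solution is within $O(\varepsilon^{2/3})$ of the $N$-spike manifold. By (iii), it lies on that manifold.

For $N=1$, (3.4) shows that $\tilde g(\cdot,0)$ has a unique zero. The mirror image of the corresponding steady state is also on the manifold, so this zero is $0$. Reflection now gives $\tilde g(\mathbf x^0,0)=0$ for every $N$.

### 4.1 Small oscillations of N spikes

Call $d$ *resonant* if $\sum_jn_j\omega_j=0$ for some integers with $0<\sum_j|n_j|\le4$. Up to a common factor, $\omega_j=(\csc^2\frac{\pi j}{2N}-d)^{-1/2}$. These algebraic functions of $d$ have distinct branch points, so they are linearly independent. Hence only finitely many $d$ are resonant.

Assume the hypotheses of (B), and expand (3.4) about $(\mathbf x^0,0)$. Since $\mu\ll\varepsilon$, the linear coefficients differ from those of $g^{(3)}$ by $O(\varepsilon^2)$. The quadratic coefficients are $O(\varepsilon)$, and the cubic ones differ from those of $-\beta c_k^3$ by $O(\varepsilon)$. With $X=(\mathbf x-\mathbf x^0)/\sqrt\mu$, $Y=\mathbf c/\sqrt\mu$ and time $\varepsilon t$, we obtain

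$$
X'=Y,\qquad Y'=-\kappa\gamma_NK(0)X+\frac\mu\varepsilon\big[P_1+P_2-\beta Y^{\circ3}+o(1)\big].\tag{4.1}
$$

Here $Y^{\circ3}$ is the componentwise cube, and $o(1)$ is meant in $C^1$ on bounded sets. The terms $P_1$ and $P_2$ are linear and quadratic in $(X,Y)$, with bounded coefficients because $\varepsilon^2=O(\mu)$.

We do not need to compute $P_1$. By (4.1), the small eigenvalues are $\lambda_j=i\varepsilon\omega_j+O(\mu)$ and their conjugates. Eliminating $w$ from the exact eigenvalue problem gives

$$
\lambda^2-(\mu+\gamma)\lambda-\gamma/\tau=0,
$$

where $\gamma$ is an eigenvalue of the linearization of $u_{yy}-u+u^2v$. For $\lambda=\lambda_j$ we have $\gamma=O(\varepsilon^2)$. The second root, $-i\varepsilon\omega_j+O(\mu)$, is also an eigenvalue of the PDE. By Proposition 1(iv) it equals $\bar\lambda_j$. Therefore

$$
2\operatorname{Re}\lambda_j=\mu-\tau|\lambda_j|^2=\mu\big(1-\hat\varepsilon\gamma_j+o(1)\big).
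$$

Introduce $\mathcal B_j=\omega_j(Q^TX)_j-i(Q^TY)_j$. A polynomial change of variables, $O(\mu/\varepsilon)$-close to the identity, removes all nonresonant monomials from the bracket in (4.1); this is first-order averaging [14]. Since $d$ is not resonant, it removes all of $P_2$. With $T=\mu t$, what remains is

$$
\frac{d\mathcal B_j}{dT}=\Big(\frac{\lambda_j}\mu-\frac{3\beta}8\sum_lM_{jl}|\mathcal B_l|^2\Big)\mathcal B_j+o(1)\quad\text{in }C^1.\tag{4.2}
$$

The rotations generated by $i\operatorname{Im}\lambda_j/\mu$ are isometries and commute with the cubic term. Gronwall's inequality therefore gives (1.3) and (1.4), with $z_j=|\mathcal B_j|^2$. It also shows that, along a subsequence, the time-one map of (4.2) converges in $C^1$. The limit is a fixed rotation composed with the time-one map of the real amplitude flow.

We now examine (1.4). The observation that its stable equilibria number at most $\lfloor N/2\rfloor+1$ is due to [3]. We also need every equilibrium to be hyperbolic.

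Partition the modes into $\lfloor N/2\rfloor+1$ blocks: the pairs $\{j,N-j\}$ with $j<N/2$, the singleton $\{N\}$, and $\{N/2\}$ if $N$ is even. By the Appendix,

$$
NM=2\,\mathbf 1\mathbf 1^T-H,\tag{4.3}
$$

where $H$ is block diagonal. It equals $\begin{pmatrix}1/2&1\\1&1/2\end{pmatrix}$ on a pair and $1$ on a singleton.

Let $\hat\varepsilon=0$, and scale $z$ so that the growth rates in (1.4) are $1-(NMz)_j$. For a nonempty support $J$, the vector $H_J^{-1}\mathbf 1$ has entries $\frac23$ on full pairs, $2$ on half pairs and $1$ on singletons. Its sum $s_J$ is at least $1$. Thus $M_J$ is invertible, and the equilibrium with support $J$ is

$$
z_J=t_JH_J^{-1}\mathbf 1>0,\qquad t_J=(2s_J-1)^{-1}.
$$

A mode outside $J$ has growth rate $t_J$ if its partner is in $J$, and $-t_J$ otherwise. The remaining eigenvalues are those of $-N\operatorname{diag}(z_J)M_J$. They are real and nonzero, and all are negative exactly when $M_J$ is positive definite.

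The matrix $M$ is positive definite on each block. It has a negative $2\times2$ minor on any two modes from different blocks. The origin is a source. So all equilibria are hyperbolic, and the stable ones are exactly those whose support is one whole block.

For each $J$, the entries of $z_J$ and the outside growth rates are affine in $\hat\varepsilon$ and nonzero at $\hat\varepsilon=0$. Hence all equilibria are hyperbolic except for finitely many $\hat\varepsilon$, and the count of stable ones is unchanged for small $\hat\varepsilon$.

It remains to pass to the PDE. Since $M$ has positive entries, large balls are mapped into their interiors. The function $\sum_j(1-\hat\varepsilon\gamma_j)z_j-\frac{3\beta}8z^TMz$ increases strictly along nonconstant orbits of (1.4). So the chain recurrent set of the limiting map is the finite union of the tori $\{|\mathcal B_j|^2=z_j\}$ over the equilibria. These tori are normally hyperbolic, because the map acts on them by rotations.

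A compact normally hyperbolic manifold persists under $C^1$-small perturbations. It keeps its normal stability type and remains the maximal invariant set in a fixed neighbourhood [12]. By this maximality, the perturbed tori are invariant under the flow. The chain recurrent set is upper semicontinuous, so every orbit converges to one of them. Together with Proposition 1(iii), this proves (B).

In particular, singleton blocks give stable periodic orbits of the PDE, and pairs give stable two-tori.

### 4.2 One-spike dynamics

For $\varepsilon=O(\mu)$ we use a different scaling, which we state for general $N$:

$$
\mathbf x=\mathbf x^0+AX,\quad \mathbf c=\sqrt{\frac\mu\beta}\,Y,\quad s=\frac{\kappa\gamma_N\varepsilon^2}\mu\,t,\quad A=\frac{\mu^{3/2}}{\kappa\gamma_N\varepsilon\sqrt\beta},\quad \nu=\frac{\kappa\gamma_N\varepsilon^2}{\mu^2}.
$$

The reduced system becomes

$$
X'=Y,\qquad \nu Y'=Y-Y^{\circ3}+\frac{F(\mathbf x^0+AX)}{\gamma_NA}+\hat{\mathcal R}.\tag{4.4}
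$$

The monomials of $\mathcal R$ that do not contain $\varepsilon$ are $O(\mu^{5/2})$, and the others are $O(\varepsilon\mu)$. Hence $\hat{\mathcal R}=O(\mu+\varepsilon/\sqrt\mu)$ in $C^1$. This tends to zero. It is also $O(\nu)$, because $\mu^3=O(\varepsilon^2)$.

For one spike in a cell, the force term is exactly $-X$, and $\nu$ is unchanged by the rescaling of the cell. There are three cases.

- If $\mu/\varepsilon\to0$, then $\hat\varepsilon\gamma_N<1$ by the hypothesis of (C). Then §4.1, with one mode, gives a stable periodic orbit.

- If $\mu/\varepsilon$ has a positive finite limit, (4.4) is a $C^1$-small perturbation of the Rayleigh equation $\nu X''=X'-X'^3-X$. Its classical hyperbolic stable limit cycle persists.

- If $\mu/\varepsilon\to\infty$, then $\nu\to0$. Put $Y_f=1/\sqrt3$ and $X_f=2/(3\sqrt3)$. The singular cycle follows $X=Y-Y^3$ as $Y$ decreases from $2Y_f$ to $Y_f$. It then jumps to $Y=-2Y_f$ at $X=X_f$, and returns symmetrically. The classical trapping annuli around this cycle [15] are defined by strict inequalities, so they are unaffected by $\hat{\mathcal R}=o(1)$. By the Poincaré–Bendixson theorem, there is a periodic orbit that converges to the singular cycle.

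In the last case the amplitude is asymptotic to $AX_f=a$. The condition $a\le1/N-h$ keeps the orbit away from the ends of the cell. The period in $s$ tends to

$$
2\int_{Y_f}^{2Y_f}\frac{3Y^2-1}Y\,dY=3-2\ln2,
$$

which is (1.6). Reflection gives the periodic solution in (C) for every $N$. Its stability in the last case is treated next.

### 4.3 Zigzag motion of N spikes

All $N$ spikes reverse direction at the same instant, so the usual theory of passage through a single fold does not apply. We analyze the variational equation directly. Related equations for two coupled van der Pol oscillators were studied asymptotically and numerically in [16, 17].

Let $\Phi_\pm$ be the value at $t=1$ of the solution of

$$
t\,\frac{d\Phi}{dt}=K\big(\pm\tfrac a2(3t-t^3)\big)\Phi,\qquad \Phi(2)=I,
$$

and define

$$
\mathcal M(a)=(I-3K(-a))\,\Phi_-\,(I-3K(a))\,\Phi_+ .\tag{4.5}
$$

**Proposition 2.** *Let $\mu/\varepsilon\to\infty$ and $a\to a_*$, where $a_*<\sqrt{1-d}/N$, or $a_*<1$ if $N=1$. The $2N$ Floquet multipliers of the zigzag on the invariant manifold converge to the $N$ eigenvalues of $\mathcal M(a_*)$ together with $N$ zeros.*

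*Proof.* By Lemma 1 and the reflection principle, the zigzag is a solution $(X(s)\mathbf q,Y(s)\mathbf q)$ of (4.4), where $X$ and $Y$ now denote scalars. With $K=K(AX(s))$, its variational equation is

$$
\phi'=\psi,\qquad \nu\psi'=-(3Y^2-1)\psi-K\phi+O(\nu)(|\phi|+|\psi|).\tag{4.6}
$$

One solution is $(Y\mathbf q,Y'\mathbf q)$. Hence

$$
\nu Y''=-(3Y^2-1)Y'-Y+O(\nu)(|Y|+|Y'|).\tag{4.7}
$$

Where $Y'<0$, put $p=-\nu Y'$ and $\sigma=\psi/Y'$. The damping coefficient cancels between (4.6) and (4.7), leaving

$$
\frac{d\phi}{dY}=\sigma,\qquad p\,\sigma'=K\phi-Y\sigma+O(\nu)|\phi|+O(\nu+p)|\sigma|.\tag{4.8}
$$

Fix a small $h>0$. Start on the upper slow branch at $Y=2Y_f-h$, with $|\phi|+|\sigma|\le1$. There $Y'=-Y/(3Y^2-1)+o(1)<0$ by (4.7). Also by (4.7), $Y''<0$ at any zero of $Y'$ with $Y>0$. So $Y'$ stays negative as long as $Y\ge Y_f-h$. We follow half a period in three stages. The constants in $O(h)$ are independent of $h$.

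*Stage 1: from $Y=2Y_f-h$ to $Y=Y_f-h$.* By convergence to the singular cycle, $p=o(1)$ for $Y\ge Y_f$, and $p=O(h^2)+o(1)$ afterwards. The term $-Y\sigma$ in (4.8) is therefore dominant and damping, so $|\sigma|\le1+C\sup|\phi|$. Gronwall's inequality in the variable $Y$ then bounds $\phi$ and $\sigma$.

By variation of constants, $\sigma$ is, up to small errors, a decaying initial term plus an average of the past values of $K\phi/Y$. The weight in this average decays at the rate $Y/p$.

While $Y\ge Y_f$, this rate tends to infinity. Moreover $K\phi/Y$ is asymptotically equicontinuous in $s$ there. Indeed $K$ is Lipschitz in $s$, $\phi$ is Lipschitz in $Y$, and $Y(s)$ converges uniformly to a continuous function. So $\sigma=K\phi/Y+o(1)$ after an initial layer, in which $\phi$ changes by $o(1)$. In the variable $t=\sqrt3Y$, this is the equation that defines $\Phi_+$.

For $Y_f-h\le Y\le Y_f$, the quantity $K\phi/Y$ varies by only $O(h)+o(1)$. At the end of the stage we thus have, up to errors $O(h)+o(1)$,

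$$
\phi=\Phi_+\phi_0,\qquad \sigma=K(a_*)\Phi_+\phi_0/Y_f,
$$

where $\phi_0$ is the initial value of $\phi$.

*Stage 2: from $Y=Y_f-h$ to $Y=-2Y_f+h$.* Here $p$ is bounded below by a positive constant depending on $h$, and the stage lasts a time $o(1)$. By (4.8), $\sigma$ changes by $o(1)$. Since $Y$ changes by $-3Y_f+2h$, we end with

$$
\phi=(I-3K(a_*))\Phi_+\phi_0+O(h)+o(1).
$$

*Stage 3: until $Y$ returns to $-2Y_f+h$ along the lower slow branch.* This takes a time comparable with $h$, during which $3Y^2-1\ge2$. Initially $\nu|\psi|=p|\sigma|=O(h)+o(1)$. By (4.6), the initial value of $\psi$ decays at a rate of at least $1/\nu$, and $\phi$ changes by $O(h)+o(1)$. At the end $\psi$ is bounded and $Y'$ is bounded away from zero, so $\sigma$ is bounded.

If $\phi_0=0$, the same estimates show that $\phi$ and $\sigma$ are both $o(1)$ at the end. The second half-period is symmetric. In the coordinates $(\phi,\sigma)$, the monodromy matrix is therefore

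$$
\begin{pmatrix}\mathcal M(a_*)+O(h)&0\\O(1)&0\end{pmatrix}+o(1).
$$

Its eigenvalues do not depend on the starting point, and hence not on $h$. Let $\varepsilon\to0$ and then $h\to0$. ∎

Since $K(b)\mathbf q=\mathbf q$, we have $\mathcal M(a)\mathbf q=\mathbf q$, which accounts for the trivial multiplier. The zigzag is therefore stable if the other $N-1$ eigenvalues of $\mathcal M(a_*)$ lie in the open unit disc. It is unstable if one of them lies outside the closed disc. For $N=1$ there are no other eigenvalues, which completes the proof of (C) in that case.

At $a=0$ the matrix $K$ is constant. By Lemma 1, the other eigenvalues are then

$$
(1-3r_j)^2\,4^{-r_j},\qquad r_j=\gamma_j/\gamma_N\in(0,1),\quad j<N.\tag{4.9}
$$

They are less than $1$, because

$$
|1-3r|<2^r\qquad(0<r<1).\tag{4.10}
$$

This is clear for $r\le\frac23$. For $\frac23<r<1$, convexity gives $2^r\ge2-2(1-r)\ln2>3r-1$. Continuity of $\mathcal M$ now gives the constant $a_0(N,d)$ in (C).

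### 4.4 Detailed analysis for two spikes

For $N=2$, the vector $(1,1)^T$ is an eigenvector of every $K(b)$. Indeed, shifting both spikes by $\delta x$ in (2.1) gives $\delta V_1=-\delta V_2=-24\ell_1\delta x/(2\ell_1-d)$, where $\ell_1=1-2b$. By (2.2), the eigenvalue is

$$
r(b)=\frac{1-d-4b^2}{2-d-4b},
$$

which is positive for $4b^2<1-d$. With $\vartheta=1-d-4b^2$,

$$
\Sigma(b):=r(b)+r(-b)=\frac{2(2-d)\vartheta}{d^2+4\vartheta}.
$$

This lies in $(0,1)$ and decreases as $|b|$ increases. The nontrivial eigenvalue of $\mathcal M(a)$ is

$$
\big[1-3\Sigma(a)+9r(a)r(-a)\big]\exp\Big(-\int_1^2\Sigma\big(\tfrac a2(3t-t^3)\big)\frac{dt}t\Big).
$$

Since $|3t-t^3|\le2$ on $[1,2]$, the exponential is at most $2^{-\Sigma(a)}$. Since $0<9r(a)r(-a)\le\frac94\Sigma(a)^2<3\Sigma(a)$, the bracket lies between $1-3\Sigma(a)$ and $1$. By (4.10), the eigenvalue has modulus less than $1$ for all $a<\frac12\sqrt{1-d}$. This completes the proof of the Principal Result.

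## 5 Discussion

One invariant manifold carries the spike motion through three regimes. For $\mu\ll\varepsilon$, the oscillations are nearly harmonic and have amplitude of order $\sqrt\mu$. For $\mu$ of order $\varepsilon$, the spikes are fully nonlinear Rayleigh oscillators. For $\mu\gg\varepsilon$, the motion is a zigzag of amplitude proportional to $\mu^{3/2}/\varepsilon$.

In the zigzag, a spike slows to half its initial speed as it crosses its cell, and then reverses abruptly. The reversal occurs when the travelling state is lost at a fold, which happens at a distance of order one from the neighbouring spikes.

Several questions are not settled here.

- For $N\ge2$, we have not determined the stability of the antiphase oscillation when $\mu$ is of order $\varepsilon$.
- For $N\ge3$ and $a_0<a<\sqrt{1-d}/N$, we have reduced stability to the matrix (4.5), but have not located its eigenvalues.
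- At resonant $d$, such as $N=2$ and $d=2/3$, part (A) holds but the amplitude equations may contain further terms.
- At $a=1/N$ the turning points reach the ends of the cells. Collisions, and the spike creation and destruction observed in [2], lie outside the manifold.
- As in [2], the substrate is quasi-static and the inhibitor does not diffuse. It remains to remove these two assumptions.

## Appendix: Evaluation of integrals and sums

Direct integration gives $\int\rho^2=6$, $\int\rho^3=\frac{36}5$ and $\int\rho^4=\frac{324}{35}$. Using $\rho''=\rho-\rho^2$,

$$
\int(\rho')^2=\int(\rho^3-\rho^2)=\frac65,\qquad \int(\rho'')^2=\int(\rho-\rho^2)^2=\frac67.
$$

The ground state of $L_0$ is $\operatorname{sech}^3(y/2)$. The integrals over $\mathbb R$ of $\operatorname{sech}^4$, $\operatorname{sech}^5$ and $\operatorname{sech}^6$ are $\frac43$, $\frac{3\pi}8$ and $\frac{16}{15}$. Hence

$$
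m_0=\frac{(3\pi/8)^2}{\frac43\cdot\frac{16}{15}}=\frac{405\pi^2}{4096},\qquad 1.219<\tfrac54m_0<1.22.
$$

For $j<N$ we have $NQ_{kj}^2=1-\cos\frac{\pi j(2k-1)}N$. For $0\le i<2N$, the sum $\sum_k\cos\frac{\pi i(2k-1)}N$ equals $N$ if $i=0$, equals $-N$ if $i=N$, and vanishes otherwise. Therefore

$$
N\sum_kQ_{kj}^2Q_{kl}^2=1+\tfrac12\delta_{jl}-\tfrac12\delta_{j+l,N}\qquad(j,l<N).
$$

The left side equals $1$ if $j=N$ or $l=N$. This gives (4.3).
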